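\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\V}{{\bf V}}
\newcommand{\AR}{{\cal A}}
\newcommand{\BR}{{\cal B}}
\newcommand{\FR}{{\cal F}}
\newcommand{\LR}{{\cal L}}
\newcommand{\SR}{{\cal S}}
\newcommand{\Vex}{\operatorname{Vex}}
\newcommand{\Cav}{\operatorname{Cav}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\QED}{\hfill $\Box$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof: }}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Games with incomplete information and prescribed values.}
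\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract: We study which functions are values of finite zero-sum games with incomplete information and rational payoffs. We first show that the continuous time game with one informed player is contained in a repeated game with two informed players. We then use its martingale representation to prove that every sufficiently smooth and efficiently computable function is a section of the Mertens--Zamir limit value of a finite game. In particular, every real number computable in polynomial time is a limit value. We characterize the digit sequences and the zero sets of limit values, and show that the equation $\lim v_n=0$ is undecidable.

\vspace{3mm}
\noindent{\bf A.M.S. classification:} 91A05, 91A20, 91A23, 68Q17

\section{Introduction.}

In this paper we consider two-player zero-sum games whose payoffs depend on types, drawn once and for all and told privately to the players. Types and actions are finite in number, payoffs are rational and actions are observed. We ask how explicit the value of such a game can be.

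For repeated games with one informed player, Aumann and Maschler \cite{am} showed that the limit value is the convex envelope of the value of the average game. It is therefore a semi-algebraic function of the prior. With two informed players, Mertens and Zamir \cite{mz71} characterized the limit value $v$ by a pair of functional equations. They solved examples by means of differential equations, and found that $v$ can be transcendental \cite{mz81}. The function $v$ has since been represented as the value of auxiliary games \cite{laraki,gr} and approximated by finite ones \cite{klrt}. To our knowledge, the class of numbers and functions which it can produce has remained unknown. The corresponding question for finite stochastic games is settled: their limit values are algebraic \cite{bk}, and all real algebraic numbers occur \cite{ov,ac}. This algebraic theory has an o-minimal extension \cite{bgv}.

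Games with incomplete information in continuous time were introduced in \cite{c}. For games with one informed player and no dynamics, Cardaliaguet and Rainer expressed the value as a minimum over martingales of beliefs, first for finitely many types \cite{cr09} and then for continuous types \cite{cr12}. They also characterized it by a Hamilton-Jacobi equation, in which equality is required only at the extreme points of the value. These two results are our starting point.

We prove first that their game is a special case of the game of Mertens and Zamir: one more type for each player is enough to produce the time variable (Theorem \ref{time}). Our main result (Theorem \ref{main}) is that both games are universal. If $f$ is any sufficiently smooth and efficiently computable function on the torus $\T^d\subset\C^d$, there are a finite repeated game and an affine family of priors $p(z)$ such that
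\[
\lim_{n\to\infty}v_n\big(p(z),\tfrac12\big)=f(z)\qquad\forall z\in\T^d .
\]
For convex $f$ the torus can be replaced by a cube. The number of types of Player 1 depends only on $d$. Player 2 has two types, which is optimal by \cite{am}. Thus $\pi$, Euler's constant and $\zeta(3)$ are limit values, and a limit value can be nowhere analytic along a segment.

The computability assumption is necessary, up to the constant in an exponent: a number is a limit value if it can be computed within $2^{-n}$ in time $O(2^{n/\kappa})$, for an absolute constant $\kappa$, and only if this can be done in time $2^{O(n)}$. We do not close this gap. In Section 6 we obtain exact characterizations of the digit sequences and of the zero sets of limit values. They show that the solution of the Mertens--Zamir system need not be definable in any o-minimal structure, and that no algorithm decides whether it vanishes. The games constructed are large, and we make no claim about games with few types on both sides.

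The proof makes the informed player carry out a computation through the information he reveals. Two ingredients come from computer science: the simulation of a machine by two registers which are updated in turn under the control of a clock \cite{branicky}, and the interactive proofs of \cite{gkr}.

\section{Notations and preliminary results.}

Player 1 minimizes and Player 2 maximizes. For a finite set $K$, we denote by $\Delta(K)$ the simplex of probabilities on $K$.

A {\em rational repeated game} is a finite family $(G^{kl})_{k\in K,\,l\in L}$ of rational matrices of the same size. The types $k$ and $l$ are drawn independently according to $p\in\Delta(K)$ and $q\in\Delta(L)$. Player 1 learns $k$, Player 2 learns $l$, and $G^{kl}$ is played $n$ times with observed actions. Let $v_n(p,q)$ be the value for the average payoff, and let $u(p,q)$ be the value of the matrix $\sum p_kq_lG^{kl}$. By \cite{mz71} (see also \cite[Chapter VI]{msz}), $\|v_n-v\|_\infty=O(n^{-1/2})$, where $v$ is the unique continuous solution of
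\begin{equation}\label{MZ}
v=\Vex_p\max(u,v),\qquad v=\Cav_q\min(u,v).
\end{equation}
When $L$ has two elements we identify $\Delta(L)$ with $[0,1]$.

A {\em rational continuous time game} is played on $[0,1]$. Only Player 1 has a type $k\in K$. The controls are mixed actions in the matrix game $G^k+tG$, where $G^k$ and $G$ are rational. Isaacs' condition holds, and the Hamiltonian $H(t,p)$ is the value of $\sum p_kG^k+tG$. By \cite{cr09,cr12} the value of the game is
\begin{equation}\label{rep}
\V(t,p)=\inf_M\ \E\int_t^1H(r,M_r)\,dr ,
\end{equation}
the infimum being over the c\`adl\`ag martingales in $\Delta(K)$ with mean $p$. It is also proved there that $\V$ is Lipschitz, is convex in $p$, and satisfies the dynamic programming principle associated with (\ref{rep}).

\begin{Definition}
A function on a rational polytope is {\em elementary} if it is obtained from the coordinates and from rational constants by sums, products, maxima, and divisions by functions which are positive on the polytope.
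\end{Definition}

Elementary functions are Lipschitz. The next lemma allows us to choose $u$ and $H$ freely among them. Closure properties of this kind are classical, see \cite[Chapter VI]{msz}.

\begin{Lemma}\label{real}
Every elementary function on $\Delta(K)\times\Delta(L)$ is the value of a matrix game whose entries are rational affine functions of $(p,q)$. Hence it is the function $u$ of a rational repeated game. Likewise, every elementary function on $[0,1]\times\Delta(K)$ is the Hamiltonian of a rational continuous time game.
\end{Lemma}

\Proof Call lattice polynomial an expression formed from rational polynomials by maxima and minima. These are stable under sums and changes of sign. They are also stable under products: after adding constants all the polynomials involved are positive, and the product then distributes over maxima and minima. So every elementary function is a quotient of two lattice polynomials, with a positive denominator. After adding a constant we may assume that both are at least a rational $c>0$. The quotient is then formed by maxima and minima from functions $\max(P,c)/\max(P',c)$, where $P$ and $P'$ are polynomials. The values of matrix games are stable under maxima and minima (one player announces which game is played), so it is enough to treat these functions.

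Let $y$ be a bounded parameter. Say that $\phi(y,p,q)$ is representable if
\[
\phi(y,p,q)=\max_{w\in W}\ \min_{1\le j\le J}\phi_j(y,w,p,q),
\]
where $W$ is a rational polytope and each $\phi_j$ is rational, affine in $(y,w)$ and affine in $(p,q)$. This class is stable under sums, minima and maximization over a parameter. If $x\in[0,1]$ is a coordinate of $(p,q)$ and $R\ge\|\phi\|_\infty$, then
\[
x\phi=\max_{|z|\le R}\min(xz,\ xz-z+\phi).
\]
Thus every rational polynomial which is affine in $y$ is representable. So is
\[
\phi_{P,P'}=\max_{0\le y\le R}\min\Big(y,\ y+\frac{P-yP'}c,\ \frac Pc\Big).
\]
For $R$ large, $\phi_{P,P'}$ equals $P/\max(P',c)$ where $P\ge0$, and is negative elsewhere. Hence $\max(P,c)/\max(P',c)=\max(\phi_{P,P'},\phi_{c,P'})$. Finally, a representable function without parameter is the value of the game in which the maximizer picks a vertex of $W$ and the minimizer picks $j$. \QED

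We shall need some regularity in time. We say that $p$ is an {\em extreme point} of a convex function $\phi$ if $(p,\phi(p))$ is an extreme point of its epigraph, and we write $\partial^-$ for the left derivative.

\begin{Lemma}\label{reg}
Let $h$ be elementary on $[0,1]\times\Delta(K)$, and let
\[
U(s,p)=\inf_M\ \E\int_0^sh(s-r,M_r)\,dr
\]
be the value when the remaining time is $s$. Then $U(s,p)-Cs^2$ is concave in $s$, for some $C$ independent of $p$. For $s>0$ we have $\partial_s^-U(s,p)\le h(s,p)$, with equality if $p$ is an extreme point of $U(s,\cdot)$.
\end{Lemma}

\Proof Let $M$ be admissible for $U(s,p)$, with cost $J$, and let $J'$ be its cost on $[0,\ep]$. The martingale $M_{\ep+\cdot}$ is admissible for $U(s-\ep,p)$ and costs $J-J'$. Slowing $M$ down by a factor two on $[0,\ep]$ gives a martingale admissible for $U(s+\ep,p)$, which costs $J+J'+O(\ep^2)$. This proves the first claim.

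The second claim is a form of the Hamilton-Jacobi equation of \cite{cr12}. The inequality is obtained by keeping $M$ equal to $p$ on $[0,\ep)$. Now let $p$ be extreme, and use dynamic programming to choose $M$, depending on $\ep$, with
\[
U(s,p)+\ep^2\ge\E\Big[\int_0^\ep h(s-r,M_r)\,dr+U(s-\ep,M_\ep)\Big].
\]
Then $\E\,U(s,M_\ep)\le U(s,p)+O(\ep)$. By extremality, every limit law of $M_\ep$ is the Dirac mass at $p$. So $\sup_{r\le\ep}\E|M_r-p|\to0$, and Jensen's inequality gives $U(s,p)\ge\ep h(s,p)+U(s-\ep,p)-o(\ep)$. \QED

\section{The continuous time game as a repeated game.}

In this section we show that the stationary system (\ref{MZ}) contains the time dependent problem (\ref{rep}).

\begin{Theorem}\label{time}
Let $H$ be elementary and let $\V$ be given by (\ref{rep}). There are a rational repeated game, with types $K\cup\{*\}$ for Player 1 and two types for Player 2, and rational numbers $\lambda\in(0,1)$ and $\Lambda$, such that for all $s\in[0,1]$ and $p\in\Delta(K)$,
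\[
v\Big((\lambda p,1-\lambda),\frac1{1+s}\Big)
=\frac{\lambda\V(1-s^2,p)-\lambda\Lambda s^2(1+s)+(1-\lambda)s}{(1+s)^2}.
\]
In particular, after an increasing rational affine change of the payoffs, $v((\lambda p,1-\lambda),\frac12)=\V(0,p)$.
\end{Theorem}

\Proof 1) {\em Construction.} Put $h(s,p)=2sH(1-s^2,p)$. The function $U$ of Lemma \ref{reg} is then $\V(1-s^2,p)$, and $h(0,\cdot)=0$. Extend $h$ and $U$ to $p\in\R_+^K$ by positive homogeneity, write $|p|=\sum p_k$, and set
\[
A(s,p)=\frac{U(s,p)}{1+s}-\Lambda s^2|p|,\qquad
e(s,p)=U(s,p)-(1+s)h(s,p)+2\Lambda s(1+s)^2|p| .
\]
For a large integer $\Lambda$, the function $A$ is concave in $s$, and $e$ is nondecreasing in $s$ with $e(0,\cdot)=0$. Let $\sigma\ge0$ be the mass of the type $*$, and put
\[
F(s)=F(s;p,\sigma)=A(s,p)+\frac{\sigma s}{1+s}.
\]
This function is concave in $s$ and convex in $(p,\sigma)$. By Lemma \ref{reg},
\begin{equation}\label{dF}
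(1+s)^2\,\partial^-F(s)\le\sigma-e(s,p),
\end{equation}
with equality if $p/|p|$ is an extreme point of $U(s,\cdot)$ on $\Delta(K)$.

Fix an integer $C\ge3\|h\|_\infty+8\Lambda$, the norm being taken on $[0,1]\times\Delta(K)$, and let $\lambda=1/(1+C)$. On the simplex $|p|+\sigma=1$, the conditions $\sigma\le C|p|$ and $|p|\ge\lambda$ are equivalent. Choose a vertex $p^0$ of $\Delta(K)$. The function
\[
\hat h(s,p)=|p|\;h\Big(s,\frac{p+(\lambda-|p|)_+\,p^0}{\max(|p|,\lambda)}\Big)
\]
is elementary and equals $h$ when $|p|\ge\lambda$. Let $\hat e$ be defined like $e$, with $\hat h$ in place of $h$. Then $\hat e\le C|p|$. We define
\begin{align}
\tilde u(s;p,\sigma)&=F(s)+\frac{\min(\sigma,C|p|)-\hat e(s,p)}{1+s}\label{ut}\\
&=\frac{\sigma s+\min(\sigma,C|p|)}{1+s}+\hat h(s,p)-\Lambda(2s+3s^2)|p| .\nonumber
\end{align}
The unknown function $U$ has cancelled. With $s(q)=1/\max(q,\frac12)-1$, we set
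\[
u(p,\sigma,q)=q\,\tilde u(s(q);p,\sigma),\qquad
w(p,\sigma,q)=q\max_{0\le\tau\le s(q)}F(\tau;p,\sigma).
\]
The function $u$ is elementary, so it comes from a rational repeated game. We shall prove that the continuous function $w$ solves (\ref{MZ}). This gives the theorem: when $\sigma=C|p|$, the choice of $C$ makes $F$ nondecreasing, so that $w=qF(s(q))$.

\medskip
2) {\em The equation $w=\Cav_q\min(u,w)$.} The map $y\mapsto\max_{0\le\tau\le y\wedge1}F(\tau)$ is concave on $\R_+$, and $w$ is $q$ times its value at $y=(1-q)/q$. So $w$ is concave in $q$. It is enough to show that $w\le u$ at $q=0$, at $q=1$, and at every $q$ near which $w$ is not affine.

At $q=0$ both functions vanish. At $q=1$ we use (\ref{ut}) and $\hat e(0,\cdot)=0$. On $(0,\frac12)$ the function $w$ is linear. Let $q\in[\frac12,1)$ and $s=s(q)$. If $\partial^-F(s)<0$, then $w$ is linear near $q$. Otherwise $w=qF(s)$, and $\sigma\ge e(s,p)$ by (\ref{dF}). In both cases $\sigma\le C|p|$ and $\sigma>C|p|$, formula (\ref{ut}) then gives $\tilde u\ge F(s)$.

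\medskip
3) {\em The equation $w=\Vex_{(p,\sigma)}\max(u,w)$.} Fix $q>0$, and put $s=s(q)$ and $\tilde w=w/q$. The function $\tilde w$ is convex. Let $\xi\cdot p+\alpha\sigma$ be a linear minorant of $\max(\tilde u,\tilde w)$ on the simplex. We have to show that it lies below $\tilde w$.

Evaluation at $(p,\sigma)=(0,1)$ gives $\alpha\le s/(1+s)$. So there is $\tau\in[0,s]$ with $\tau/(1+\tau)=\alpha_+$. Take an extreme point $p$ of $U(\tau,\cdot)$, put $\sigma=e(\tau,p)$, and rescale $(p,\sigma)$ so that it lies in the simplex. Then $\tau$ maximizes $F$. Indeed, if $\tau>0$ then $\partial^-F(\tau)=0$, while if $\tau=0$ then $\sigma=0$ and $F$ is nonincreasing. Moreover $\sigma\le e(s,p)\le C|p|$, so (\ref{ut}) gives $\tilde u\le F(s)$. Therefore
\[
\xi\cdot p+\alpha\sigma\le\max(\tilde u,\tilde w)=F(\tau)=A(\tau,p)+\alpha_+\sigma .
\]
Since $\sigma=0$ when $\alpha\le0$, we get $\xi\cdot p\le A(\tau,p)$. This holds at the extreme points of $A(\tau,\cdot)$ on $\Delta(K)$, hence for all $p$. Thus $\xi\cdot p+\alpha\sigma\le F(\tau;p,\sigma)\le\tilde w$ everywhere. \QED

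\section{A formulation with drift.}

Beliefs are martingales. However, the informed player can give them a drift by letting them jump, with a small probability, to an absorbing face of the simplex. We show here that the price of this drift can be prescribed.

Let $\Sigma\subset\R^N$ be a rational simplex with $0$ in its interior. Let $g$ be elementary on $[0,1]\times4\Sigma$. Let $L(t,c)$ be convex in $c\in\Sigma$ and $C^1$ in $t$, with $L(1,\cdot)=0$ and $\partial_tL$ elementary.

\begin{Definition}
A {\em simple process} is an adapted, right-continuous process $X$ with values in $3\Sigma$, on a finite filtered probability space, with the following properties. It is constant between deterministic dates $0<r_1<\dots<r_n<1$, and
\[
\E[X_{r_i}\mid\FR_{r_i-}]=X_{r_i-}-\mu_ic_i
\]
for given $\FR_{r_i-}$-measurable variables $\mu_i\ge0$ and $c_i\in\Sigma$. Its cost is
\[
J(X)=\E\Big[\int_0^1g(t,X_t)\,dt+\sum_i\mu_iL(r_i,c_i)\Big].
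\]
\end{Definition}

For $|K|=N+2$, we identify $\Delta(K)$ with the rational simplex $\{(a,x):\ 0\le a\le1,\ x\in(1-a)\Sigma\}$.

\begin{Proposition}\label{drift}
There is an elementary $H$ such that, for every $X_0\in\Sigma$ and $p=\frac13(1,X_0)$:
\begin{itemize}
\item[(i)] $\V(0,p)\ge\inf J(X)$, the infimum being over the simple processes starting from $X_0$;
\item[(ii)] $\V(0,p)\le\E\int_0^1\big(g(t,X_t)+L(t,c_t)\big)dt$ whenever $X$ and $c$ are progressively measurable with values in $\Sigma$, and $X_t+\int_0^tc_r\,dr$ is a c\`adl\`ag martingale starting from $X_0$.
\end{itemize}
\end{Proposition}

\Proof We take $H=H_0+Ca(1-4a)_+$, where $C$ is a large integer and
\[
\tfrac13H_0(t,a,x)=a\,g\Big(t,\frac x{\max(a,1/4)}\Big)-(1-4a)_+\,\partial_tL(t,x).
\]
On the set $S=\{a=0\}\cup\{a\ge\frac14\}$ we have $H=H_0$.

For (ii), let $T$ be uniform on $[0,3]$ and independent of the rest. Put $M_t=(1,X_t)/(3-t)$ for $t<T$, and $M_t=(0,c_T)$ for $t\ge T$. This is a martingale with values in $S$, and its cost is the stated one.

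For (i), we first show that the martingale may be kept in $S$. Let $W_n=0$ and $W_i=\Vex\big(W_{i+1}+\frac1nH(\frac in,\cdot)\big)$ for $1\le i<n$. Sampling a martingale at the dates $i/n$ shows that $\limsup_nW_1(p)\le\V(0,p)$. Define $\hat W_i$ in the same way, but taking at each step the convex envelope of the restriction to $S$. We claim that
\begin{equation}\label{hatW}
\hat W_i\le\hat W_{i+1}+\tfrac1nH(\tfrac in,\cdot)\qquad\mbox{on }\Delta(K).
\end{equation}
This is clear on $S$. Let $y=(a,x)\notin S$. The function $\hat W_{i+1}$ is affine on the convex hull of the points of an optimal decomposition of $y$ in $S$. This hull contains points $y'$ and $y''$, with first coordinates $0$ and $\frac14$, such that $y=(1-4a)y'+4ay''$. Since $H_0$ is Lipschitz, for $C$ large we have
\[
(1-4a)H_0(t,y')+4aH_0(t,y'')\le H_0(t,y)+Ca(1-4a),
\]
and (\ref{hatW}) follows. By induction, $\hat W_i\le W_i$. So, for each $\ep>0$, there is a finitely valued martingale $(a_t,x_t)$ in $S$ which starts from $p$, jumps only at dates $r_i=i/n$, and costs at most $\V(0,p)+\ep$.

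The face $\{a=0\}$ is absorbing. On an atom of $\FR_{r_i-}$ where $a_{r_i-}>0$, let $a_{r_i-}\mu_i$ be the conditional probability of jumping to this face. Let $c_i$ be the conditional mean of $x_{r_i}$ given such a jump. After the jump the remaining cost is
\[
-3\int_{r_i}^1\partial_tL(t,x_t)\,dt=3L(r_i,x_{r_i})+3\sum_{j>i}\big(L(r_j,x_{r_j})-L(r_j,x_{r_j-})\big).
\]
By convexity its conditional mean is at least $3L(r_i,c_i)$. Now pass to the probability with density $3a_1$. Under it, $X=x/a$ is a simple process with the variables $(\mu_i,c_i)$, and $J(X)$ is at most the cost of the martingale. \QED

\section{Games with a prescribed value.}

A Lipschitz function on a cube is {\em computable in time $T(n)$} if a Turing machine, given $n$ and a point with $n$-bit dyadic coordinates, returns its value within $2^{-n}$ in time $O(T(n))$. For functions on $\T^d=\{z\in\C^d:|z_1|=\dots=|z_d|=1\}$ we use the coordinates $z_j=e^{2\pi ix_j}$. Let $\SR_\kappa$ be the class of $C^\kappa$ functions which are computable in time $2^{n/\kappa}$. It contains every smooth function computable in polynomial time.

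\begin{Theorem}\label{main}
For every $d\ge1$ there are integers $\kappa$ and $N$ with the following property. Let $f\in\SR_\kappa$ be either a real function on $\T^d$ or a convex function on $[-1,1]^d$.
\begin{itemize}
\item[(i)] There are a rational continuous time game with $N$ types and a rational affine map $p$, from the domain of $f$ to the simplex, such that $\V(0,p(z))=f(z)$ for all $z$.
\item[(ii)] There are a rational repeated game, with $N+1$ types for Player 1 and two types for Player 2, and a rational affine map $p$, such that $v(p(z),\frac12)=f(z)$ for all $z$.
\end{itemize}
\end{Theorem}

Part (ii) follows from (i) and Theorem \ref{time}. We prove (i) for the torus, and deduce the case of the cube at the end of the section.

The plan is as follows. Player 1 has to run a program which produces the Fourier series of $f$. Its $k$-th step takes place when the remaining time is of order $1/k$. Departing from the program at that step is penalized at a rate $k^{-C}$, while the payoff still at stake decays like a much higher power of $1/k$. Following the program is then exactly optimal.

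\subsection{The program.}

A {\em program} has finitely many states, labelled by integers, $m$ counters with nonnegative integer values, and finitely many {\em instructions}. The conditions of an instruction are a state, a coin value $\ep\in\{-1,1\}$, and for each counter the requirement that it be zero or that it be positive. Its effects are a new state, the addition of a fixed integer vector to the counters, and an {\em operation}. At each step $k=0,1,\dots$ a fair coin is tossed, and a prover chooses an instruction whose conditions are met. If there is none, the run stops.

The operations act on a vector $\alpha=(\delta,z,w,\rho)\in\R\times\C^d\times\C\times\R$. They are the identity, the maps
\[
w\leftarrow z_jw,\qquad w\leftarrow\bar z_jw,\qquad\rho\leftarrow\rho+\re(\gamma w)\quad(\gamma\in\Z[i]),
\]
and the {\em reset} $(\delta,w,\rho)\leftarrow(b^{-6}\delta,b^{-6}\delta,0)$, where $b$ is a fixed integer. Given an integer $n_0$ and $z\in\T^d$, we start from $\bar\alpha_0=(b^{-6n_0},z,b^{-6n_0},0)$. We write
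\[
n(k)=\max(n_0,\lfloor\log_bk\rfloor),\qquad n(0)=n_0,\qquad\delta_k=b^{-6n(k)} .
\]

We use the following theorem of Goldwasser, Kalai and Rothblum \cite{gkr}. {\em Every language decidable in polynomial time has a public-coin interactive proof whose verifier works in polynomial time and logarithmic space. A true statement is accepted with probability one for some prover. A false statement is accepted with probability at most $\frac12$ for every prover.}

\begin{Lemma}\label{prog}
There are integers $m$ and $b\ge4$, depending only on $d$, with the following property. Let $B\ge b$ be an integer, let $2^\kappa\ge2B$, and let $f\in\SR_\kappa$ be a function on $\T^d$. For all large $n_0$ there is a decomposition
\[
f=P+\sum_{n>n_0}B^{-n}P_n
\]
into rational polynomials of $(\re z,\im z)$, and there is a program with $m$ counters, such that:
\begin{itemize}
\item[(a)] In every run, the resets occur exactly at the steps $b^n-1$, $n>n_0$.
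\item[(b)] For some strategy of the prover, called honest, the run never stops and performs a deterministic sequence of operations, called correct. The vector $\bar\alpha_k=(\delta_k,z,w_k,\rho_k)$ reached before step $k$ satisfies $\rho_k=0$ for $k<b^{n_0+1}$, and
\[
\rho_k=\delta_kP_n(z)\qquad\mbox{for }2b^n\le k<b^{n+1},\ n>n_0 .
\]
The state, the counters, $w_k/\delta_k$ and $\rho_k/\delta_k$ are $O(b^{n(k)})$, uniformly in $n_0$.
\item[(c)] If the first incorrect operation occurs at step $k$, then, whatever the prover does, the run stops before step $2k$ with conditional probability at least $\frac12$.
\end{itemize}
\end{Lemma}

\Proof We shall take $b>2^d$, so that $\kappa>d$. The Fourier coefficients of $f$ satisfy $\hat f(j)=O(|j|_\infty^{-\kappa})$. For $|j|_\infty<2^n$, the Riemann sum with $2^{n+1}$ points on each axis gives $\hat f(j)$ with an error $O(2^{-\kappa n})=o(B^{-n})$. An evaluation of $f$ within $B^{-n}/4$ takes time $O(2^n)$. So, for $n$ large, we can compute Gaussian integers $a_{n,j}$ with
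\[
|a_{n,j}-B^n\hat f(j)|\le2
\]
in time $o(2^{(d+2)n})$. For $|j|_\infty\ge2^n$ this inequality holds with $a_{n,j}=0$. The digits $\gamma_{n,j}=a_{n,j}-Ba_{n-1,j}$ have modulus at most $2+2B$. We take
\[
P=B^{-n_0}\re\sum_ja_{n_0,j}z^j,\qquad P_n=\re\sum_{|j|_\infty<2^n}\gamma_{n,j}z^j .
\]
The series telescopes, and converges to $f$ because $B>2^d$.

Apply the theorem of \cite{gkr} to one fixed language: the statements ``this Turing machine, on this input, gives this output within $T$ steps'', with $T$ written in unary. A work tape of length $O(\log T)$ can be stored in a fixed number of counters, one move taking $T^{O(1)}$ steps \cite{fmr}. Take $T=2^{(d+2)n}$. We obtain a subprogram which tests a claim $\gamma=\gamma_{n,j}$, and which stops the run if the verifier rejects. The description of the machine and the digit $\gamma$ are kept in the state, while $n$, $j$ and $T$ are kept in counters. The number of counters depends only on $d$. For $n$ large the test, including the clearing of its counters, takes less than $b_1^n-2$ steps, where the integer $b_1$ depends only on $d$. Put $b=2^{d+1}b_1$.

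The program performs only the identity until the first reset. From step $b^n$ on, for $n>n_0$, it moves $j$ by unit steps from $0$ to a corner of the cube $\{|j|_\infty<2^n\}$, and then once through all points of this cube. It keeps $w=\delta z^j$. At each point of the second part of this walk, the prover chooses $\gamma$ with $|\gamma|\le2+2B$, the operation $\rho\leftarrow\rho+\re(\gamma w)$ is performed, and the claim $\gamma=\gamma_{n,j}$ is tested. Each point is allotted exactly $b_1^n$ steps, so the walk ends before step $2b^n$. The program then updates its counters and waits for the next reset.

Time is kept by counters which run in parallel with the rest. A countdown is repeated by moving units back and forth between two counters, and its length is multiplied by $b$ or $b_1$ by adding that many units for each unit removed. Only the initial values of the counters depend on $n_0$. The only possible incorrect operation is the use of a false digit. Properties (a), (b) and (c) follow. \QED

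\subsection{The costs.}

We now define the functions $g$ and $L$ of Proposition \ref{drift}. The constants are chosen in the following order. An integer $D\ge3$, depending only on $d$, will be fixed in Section 5.4. We put $B=b^{6(D+6)}$ and choose $\kappa$ with $2^\kappa\ge2B$. Given $f\in\SR_\kappa$, we then choose $n_0$, the simplex $\Sigma$, and last a large integer $\Lambda$. From now on
\[
s=1-t,\qquad\theta=\frac1s-1 .
\]

\noindent{\em Registers.} A configuration with state $q$, counters $n_1,\dots,n_m$ and vector $\alpha=(\delta,z,w,\rho)$ has the {\em code}
\[
Y=(y_0,y_1,\dots,y_m,\alpha)=(\delta q,\delta n_1,\dots,\delta n_m,\alpha).
\]
An instruction $\iota$ acts on codes through a rational polynomial map $T_\iota$. It replaces $y_0$ by an integer multiple of $\delta$ and adds integer multiples of $\delta$ to $y_1,\dots,y_m$. In the case of a reset it then multiplies these coordinates by $b^{-6}$. It applies its operation to $\alpha$. If $\iota$ requires the state $q$ and the coin $\ep$, we put, for $o\in\R$,
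\[
G_\iota(Y,o)=|y_0-q\delta|+\sum_{j\ \rm zero}|y_j|+\sum_{j\ \rm positive}(\delta-y_j)_++|o-\ep\delta| ,
\]
the sums being over the counters required to be zero and to be positive.

A {\em register} is a triple $R=(Y,o,\nu)$ with $o,\nu\in\R$. The coordinate $o$ carries the coin. The coordinate $\nu$ is meant to equal $|Y|^2$, and serves to detect random fluctuations of $Y$. For two registers we put
\[
\Gamma(R,R')=|o'|+\min_\iota\big(G_\iota(Y,o)+|Y'-T_\iota(Y)|_1\big),
\]
where $|\cdot|_1$ is the sum of the absolute values of the real coordinates.

The state variable is $X=(\zeta,R^0,R^1)$, where $\zeta\in\C^2$ is a clock. The drift variable is $c=(\beta,c^0,c^1)$. Upper indices of registers are read modulo $2$. Initially $\zeta=(1,1)$, and both registers equal $(Y_0,0,|Y_0|^2)$, where $Y_0$ is the code of the initial configuration. Since $|z|^2=d$ on $\T^d$, the point $X_0$ is a rational affine function of $z$. Its dimension depends only on $d$.

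\medskip
\noindent{\em The clock.} Its intended path and drift are
\[
\zeta^*=s^2e^{i\theta}(1,s),\qquad\beta^*=\frac{d\zeta^*}{ds}=e^{i\theta}(2s-i,\ 3s^2-is).
\]
Consider the linear form
\[
\xi_s(\zeta)=e^{-i\theta}\big[s^{10}\zeta_1+(4s^9+is^8)(\zeta_2-s\zeta_1)\big]
\]
and its derivative $\xi'_s$ with respect to $s$. We have $\xi_s(\zeta^*)=s^{12}$ and $\xi_s(\beta^*)=6s^{11}$, hence also $\xi_s'(\zeta^*)=6s^{11}$. Define two Hermitian forms by
\[
\AR_s(\beta)=\frac{|\xi_s(\beta)|^2}{6s^{11}}+s\,|\det(\beta^*,\beta)|^2,\qquad
\BR_s(\zeta)=\frac{|\xi'_s(\zeta)|^2}{6s^{11}}+|\det(\zeta^*,\zeta)|^2 .
\]
The factors $e^{\pm i\theta}$ disappear in the moduli, and $e^{i\theta}\xi_s'$ is a polynomial divisible by $s^6$. So both forms have coefficients which are rational polynomials in $s$, and $\AR_0=0$. They are positive definite for $0<s\le1$. Their determinants being polynomials, there are a rational $\ep_0>0$ and an integer $N_0\ge1$ such that
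\begin{equation}\label{coerc}
\AR_s\ge4\ep_0s^{N_0}|\cdot|^2,\qquad\BR_s\ge4\ep_0s^{N_0}|\cdot|^2 .
\end{equation}
Moreover
\begin{equation}\label{square}
\begin{array}{l}
\AR_s(\beta)+6s^{11}=\AR_s(\beta-\beta^*)+2\re\xi_s(\beta),\\[1mm]
\BR_s(\zeta)+6s^{11}=\BR_s(\zeta-\zeta^*)+2\re\xi'_s(\zeta).
\end{array}
\end{equation}

\noindent{\em The price of the drift.} For $j=0,1$ let
\[
\psi_j=\frac{s^2}2+(-1)^j\im(\beta_2-s\beta_1),\qquad
L_j=\ep_0s^{N_0}\Big[\big(|c^j|_1+\psi_j\big)_+^2-(\psi_j)_+^2\Big]\ge0,
\]
and
\[
L(t,c)=\Lambda\big(\AR_s(\beta)+6s^{11}+L_0+L_1\big).
\]
By (\ref{coerc}), the form $\AR_s$ absorbs the two concave terms $-\ep_0s^{N_0}(\psi_j)_+^2$. So $L$ is convex in $c$. Also $L(1,\cdot)=0$, and $\partial_tL$ is elementary. At $\beta=\beta^*$ we have $\psi_j=s^2(\frac12+(-1)^j\sin\theta)$. Thus the two registers are alternately locked and free to move.

\medskip
\noindent{\em The running cost.} The penalty is
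\begin{align*}
G(s,X)={}&\big|\nu^0-|Y^0|^2\big|+\big|\nu^1-|Y^1|^2\big|\\
&+\big(\tfrac12-s\big)_+\big(\tfrac{s^2}4-|\im\zeta_1|\big)_+\Big[(-\re\zeta_1)_+\Gamma(R^0,R^1)+(\re\zeta_1)_+\Gamma(R^1,R^0)\Big].
\end{align*}
The result of the computation is paid through the function
\[
\Phi(s,\alpha)=(D+1)s^DP(z)+c_*\,\rho\,\delta^Ds^5\big((10s)^6-\delta\big)_+^2\big(\delta-(9s)^6\big)_+^2 .
\]
Here $c_*$ is the rational constant for which the second term has integral $\rho\delta^{D+5}$ over $s\in[0,1]$, for all $\delta\in(0,1]$. This term vanishes unless $0\le\delta\le(10s)^6$. Hence, on bounded sets of $\alpha$,
\begin{equation}\label{Phi}
\|\Phi(s,\cdot)\|_{C^{1,1}}\le Cs^D .
\end{equation}
Let $\chi$ be the projection of $\frac12+4s^{-2}\im\zeta_1$ onto $[0,1]$, and set
\begin{align*}
\Psi(s,X)&=\chi\,\Phi(s,\alpha^0)+(1-\chi)\,\Phi(s,\alpha^1),\\
g(t,X)&=\Lambda\big(\BR_s(\zeta)+6s^{11}-2+G(s,X)\big)+\Psi(s,X).
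\end{align*}
Since $s^2\chi$ and $s^{-2}\Phi$ are elementary, so is $g$.

For $k\ge-1$, let $I_k$ be the set of times $t\in[0,1)$ with $k\pi-\frac14\le\theta\le(k+1)\pi+\frac14$. Put $\bar\alpha_{-1}=\bar\alpha_0$. For $\delta=b^{-6n}$, the second term of $\Phi$ vanishes unless $9b^n<1/s<10b^n$. Such a time belongs to $I_k$ only if $2b^n\le k<b^{n+1}$. By Lemma \ref{prog}(b), the formula $\Phi^*(t)=\Phi(s,\bar\alpha_k)$ for $t\in I_k$ is therefore consistent on the overlaps, and
\begin{equation}\label{sum}
\int_0^1\Phi^*(t)\,dt=P(z)+\sum_{n>n_0}b^{-6n(D+6)}P_n(z)=f(z).
\end{equation}

Let $H$ and $p=p(z)$ be given by Proposition \ref{drift}. We prove the two inequalities between $\V(0,p(z))$ and $f(z)$ separately.

\subsection{The upper bound.}

Let the clock follow $\zeta^*$, and let the registers follow the honest run in this way. While $\theta\in[k\pi,(k+1)\pi]$, the register $R^k$ holds the code of the configuration before step $k$. At $\theta=k\pi+\frac\pi3$ its coordinate $o$ jumps from $0$ to $\pm\delta_k$, according to the coin. While $\theta\in[k\pi+\frac\pi3,k\pi+\frac{2\pi}3]$, the pair $(Y,o)$ of the other register moves at constant speed to the next code, with $o=0$. We always keep $\nu=|Y|^2$.

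The displacement is $O(b^{-5n(k)})$, by Lemma \ref{prog}(b) and because $z$ does not move. The time available is of order $(k+1)^{-2}$, as is $s^2$. Since $k+1\le b^{n(k)+1}$, the speed is $O(b^{-n_0}s^2)$. We fix $n_0$ so large that it is at most $s^2/3$ in the norm $|\cdot|_1$. For the moving register we have $\psi_j\le-s^2/3$. Hence $L_0=L_1=0$ at all times. The process and its drift are bounded uniformly in $z$, and we fix $\Sigma$ so that it contains them.

Along this process $G=0$. Also $\Psi=\Phi^*$, since the moving register has weight zero in $\Psi$. By (\ref{square}), the remaining cost is $\Lambda\int_0^1(24s^{11}-2)\,ds=0$. Proposition \ref{drift}(ii) and (\ref{sum}) give $\V(0,p(z))\le f(z)$.

\subsection{The lower bound.}

Let $X$ be any simple process starting from $X_0$, and write $s_i=1-r_i$. The process $\xi_s(\zeta_t)$ goes from $1$ at $t=0$ to $0$ at $t=1$. Taking expectations, we get
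\[
\E\Big[\int_0^1\xi_s'(\zeta_t)\,dt+\sum_i\mu_i\xi_{s_i}(\beta_i)\Big]=1,
\]
where $\beta_i\in\C^2$ now denotes the clock part of $c_i$. Together with (\ref{square}), this gives
\begin{equation}\label{J}
J(X)=\Lambda\Pi+\E\int_0^1\Psi(s,X_t)\,dt,
\end{equation}
where
\begin{align*}
\Pi_t&=\E\big[\BR_s(\zeta_t-\zeta^*)+G(s,X_t)\big],\\
\Pi&=\int_0^1\Pi_t\,dt+\E\sum_i\mu_i\big(\AR_{s_i}(\beta_i-\beta^*)+L_0+L_1\big).
\end{align*}
All the terms of $\Pi$ are nonnegative. The next lemma bounds the error of the computation linearly in terms of these penalties.

\begin{Lemma}\label{stab}
There is $C_0$, depending only on $d$, such that for all $k\ge-1$ and $t\in I_k$,
\[
\big|\E\,\alpha^k_t-\bar\alpha_k\big|+\E\big|\alpha^k_t-\bar\alpha_k\big|^2\le C(k+2)^{C_0}(\Pi+\Pi_t).
\]
The constant $C$ does not depend on $k$, $t$, $z$, $\Lambda$ or the process $X$.
\end{Lemma}

\Proof Put $\ell=2k+4$. We write $x\lesssim y$ for $x\le C\ell^{C'}y$, with $C$ as in the statement and $C'$ depending only on $d$. All the times considered satisfy $1/s\lesssim1$. Recall that $X$ and the $c_i$ are bounded.

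\medskip
1) {\em The register $R^i$ is almost constant on $I_i$.} Let $i\le\ell$ and $j=i\bmod2$. On $I_i$ we have $\psi_j\ge s^2/4$ at $\beta=\beta^*$. So either $\psi_j\ge s^2/8$, in which case $L_j\ge\ep_0s^{N_0+2}|c^j|_1/4$, or $|\beta-\beta^*|\ge s^2/16$. In both cases $|c^j|\lesssim\AR_s(\beta-\beta^*)+L_j$. Hence, for $t'\le t''$ in $I_i$ and any $\FR_{t'}$-measurable $Z$ with $|Z|\le1$,
\begin{equation}\label{mean}
\big|\E\big[Z\,(R^i_{t''}-R^i_{t'})\big]\big|\lesssim\Pi .
\end{equation}
Now use the identity $|Y''-Y'|^2=|Y''|^2-|Y'|^2-2Y'\cdot(Y''-Y')$. Replace $|Y|^2$ by $\nu$, at the price of the penalty $G$, and apply (\ref{mean}) to $\nu$ and to $Y$. This gives
\begin{equation}\label{var}
\E\big|Y^i_{t''}-Y^i_{t'}\big|^2\lesssim\Pi+\Pi_{t'}+\Pi_{t''} .
\end{equation}
Since $\Pi_0=0$, the lemma follows for $k\le0$. From now on $k\ge1$.

\medskip
2) {\em Sampling.} Let $t_0=0$. For $1\le i\le\ell$, choose a deterministic time $t_i$ with $|\theta-i\pi|\le\frac18$ and $\Pi_{t_i}\lesssim\Pi$. Both $t_i$ and $t_{i+1}$ lie in $I_i$. Let $(Y_i,o_i)$ and $(Y_i^+,o_i^+)$ be the contents of the register $R^i$ at these two times. For $i<\ell$ put
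\[
\Gamma_i=\Gamma\big(R^i_{t_{i+1}},R^{i+1}_{t_{i+1}}\big),\qquad e_i=\Gamma_i+|Y_i^+-Y_i| .
\]
At time $t_{i+1}$, either $|\zeta-\zeta^*|\ge s^2/16$, or the coefficient of $\Gamma_i$ in $G$ is at least $s^4/128$. With (\ref{coerc}) and (\ref{var}), we deduce that
\begin{equation}\label{err}
\E\,\Gamma_i+\E\,e_i^2\lesssim\Pi .
\end{equation}

Let $\iota_i$ be the first instruction which attains the minimum in $\Gamma_i$, and let $\ep_i$ be its coin value. Then $|Y_{i+1}-T_{\iota_i}(Y_i)|\le Ce_i$. Define $\hat Y_0=Y_0$ and $\hat Y_{i+1}=T_{\iota_i}(\hat Y_i)$. We have
\begin{equation}\label{growth}
|Y_i-\hat Y_i|\le C\ell^2\sum_{l<i}e_l .
\end{equation}
Indeed, no coordinate amplifies its own error; for $w$ this is because the $z$-coordinate of $\hat Y_i$ lies in $\T^d$. At each step the errors on $y_0,\dots,y_m$ and $w$ receive bounded multiples of those on $\delta$ and $z$, and the error on $\rho$ receives a bounded multiple of that on $w$.

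\medskip
3) {\em The instructions form a run.} Let $\eta=\ell^{-10}/C$ with $C$ large, and let
\[
\Omega_i=\{e_l\le\eta\mbox{ for all }l<i\}\in\FR_{t_i} .
\]
By (\ref{err}), $\Pb(\Omega_\ell^c)\lesssim\Pi$. We claim that on $\Omega_{i+1}$ the sequence $\iota_0,\dots,\iota_i$ is a run of the program with coins $\ep_0,\dots,\ep_i$, and that
\begin{equation}\label{coin}
\Big|\ep_i-\frac{o_i^+-o_i}{\delta_i}\Big|\le\frac1{4\ell}.
\end{equation}
By induction, $\hat Y_i$ is the code of the configuration reached before step $i$. Its $\delta$-coordinate is $\delta_i\ge b^{-6n_0}\ell^{-6}$, by Lemma \ref{prog}(a). We have $o_0=0$ and $|o_i|\le\Gamma_{i-1}$. By (\ref{growth}) and the choice of $\eta$,
\[
G_{\iota_i}(\hat Y_i,o_i^+)+|o_i|\le C\ell^3\eta\le\frac{\delta_i}{4\ell}.
\]
All the terms of $G_{\iota_i}(\hat Y_i,o_i^+)$ except the last are integer multiples of $\delta_i$, so they vanish. This proves the claim.

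\medskip
4) {\em Incorrect operations are rare.} Fix $l<k$. Let $\LR\in\FR_{t_{l+1}}$ be the event that $\Omega_{l+1}$ holds and that the first incorrect operation occurs at step $l$. On $\Omega_i$, let $\omega_i$ be the largest probability with which a prover, facing fair coins, can execute the steps $i,\dots,\ell-1$ from the configuration coded by $\hat Y_i$. Then $\omega_\ell=1$, and $\omega_{l+1}\le\frac12$ on $\LR$ by Lemma \ref{prog}(c).

Given that the next coin is $\ep$, this largest probability becomes $\omega_i+\ep Z_i$, where $Z_i$ is $\FR_{t_i}$-measurable and $|Z_i|\le1$. So $\omega_{i+1}\le\omega_i+\ep_iZ_i$ on $\Omega_{i+1}$. Using (\ref{coin}), we obtain for $l<i<\ell$
\[
\omega_{i+1}{\bf 1}_{\LR\cap\Omega_{i+1}}\le
\Big(\omega_i+Z_i\,\frac{o_i^+-o_i}{\delta_i}\Big){\bf 1}_{\LR\cap\Omega_i}
+\frac1{4\ell}{\bf 1}_\LR+\frac C{\delta_i}{\bf 1}_{\Omega_\ell^c} .
\]
Take expectations, apply (\ref{mean}) and sum over $i$. We get
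\[
\Pb(\LR\cap\Omega_\ell)\le\tfrac12\Pb(\LR)+\tfrac14\Pb(\LR)+C\ell^{C'}\Pi,
\]
and hence $\Pb(\LR)\lesssim\Pi$. Let $\Omega^*$ be the event that $\Omega_\ell$ holds and that the first $k$ operations are correct. Summing over $l$, we find $1-\Pb(\Omega^*)\lesssim\Pi$.

\medskip
5) {\em Conclusion.} Let $\alpha_i$ and $\alpha_i^+$ be the $\alpha$-parts of $Y_i$ and $Y_i^+$. On $\Omega^*$, the $\alpha$-part of $\hat Y_i$ is $\bar\alpha_i$ for $i\le k$. So (\ref{err}) and (\ref{growth}) give
\[
\E|\alpha_i-\bar\alpha_i|^2+\E|\alpha_i^+-\bar\alpha_i|^2\lesssim\Pi\qquad(i\le k).
\]
Let $Q_i$ be the Jacobian matrix of the $i$-th correct operation at $\bar\alpha_i$. It is deterministic. For $i<k$, Taylor's formula gives
\[
\big|\alpha_{i+1}-\bar\alpha_{i+1}-Q_i(\alpha_i^+-\bar\alpha_i)\big|\le C\big(\Gamma_i+|\alpha_i^+-\bar\alpha_i|^2+1-{\bf 1}_{\Omega^*}\big).
\]
Taking expectations and using (\ref{mean}), we obtain
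\[
\big|\E(\alpha_{i+1}-\bar\alpha_{i+1})-Q_i\,\E(\alpha_i-\bar\alpha_i)\big|\lesssim\Pi .
\]
Products of consecutive $Q_i$ have norm $O(\ell^2)$, for the same reason as in (\ref{growth}). Hence $|\E\,\alpha_k-\bar\alpha_k|\lesssim\Pi$. Finally we pass from $t_k$ to $t$ by (\ref{mean}) and (\ref{var}). \QED

We now estimate $\E\,\Psi$. Suppose first that $\theta$ is at distance more than $\frac14$ from $\pi\Z$, and that $t\in I_k$. Then $\Psi=\Phi(s,\alpha_t^k)$ unless $|\zeta_t-\zeta^*|\ge s^2/10$. This last event has probability at most $Cs^{-N_0-4}\Pi_t$.

Otherwise $t\in I_{k-1}\cap I_k$ for some $k\ge0$, and Lemma \ref{stab} applies to both registers. Recall that $\Phi(s,\bar\alpha_{k-1})=\Phi(s,\bar\alpha_k)$. So replacing $\chi$ by its deterministic value at $\zeta^*$ changes $\Psi$ by at most
\[
Cs^{D-2}\,|\zeta_t-\zeta^*|\,\big(|\alpha_t^{k-1}-\bar\alpha_{k-1}|+|\alpha_t^k-\bar\alpha_k|\big),
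\]
which is bounded by a sum of squares of these errors.

In both cases we expand $\Phi$ to first order around the vectors $\bar\alpha$, and use (\ref{coerc}), (\ref{Phi}) and Lemma \ref{stab}. Since $k+2\le C/s$, we obtain
\[
\E\,\Psi(s,X_t)\ge\Phi^*(t)-Cs^{D-C_1}(\Pi+\Pi_t).
\]
The exponent $C_1$ depends only on $d$. In particular it depends neither on $D$ nor on the program. We fix $D\ge\max(C_1,3)$. Then (\ref{sum}) and (\ref{J}) give
\[
J(X)\ge f(z)+(\Lambda-2C)\,\Pi .
\]
The constant $C$ does not depend on $\Lambda$, so we may take $\Lambda\ge2C$. Proposition \ref{drift}(i) yields $\V(0,p(z))\ge f(z)$. This proves Theorem \ref{main} for the torus.

\subsection{Convex functions.}

Let $f\in\SR_\kappa$ be convex on $[-1,1]^d$, and extend it to a convex Lipschitz function on $\R^d$. Apply the previous case to $z\mapsto f(\re z)$. We get $H$, $\V$ and an injective rational affine map $p(\cdot)$ on $\C^d$. Let $z(\cdot)$ be a rational affine left inverse of $p(\cdot)$. The function
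\[
\Theta(y)=|y-p(z(y))|_1+\sum_{j=1}^d\big||z_j(y)|^2-1\big|,\qquad y\in\Delta(K),
\]
is elementary, vanishes on $p(\T^d)$, and dominates a positive multiple of the distance to this set. Since $\V$ is Lipschitz, there is an integer $C$ such that $f(\re z(y))\le\V(0,y)+C\Theta(y)$ on $\Delta(K)$.

On the time interval $[-1,1]$ consider the elementary Hamiltonian
\[
2C(-t)_+\Theta(y)+2t_+H(t_+^2,y).
\]
Its value at time $0$ is $\V(0,\cdot)$. Let $x\in[-1,1]^d$. By dynamic programming and Jensen's inequality, any martingale on $[-1,1]$ with mean $p(x)$ costs at least
\[
\int_{-1}^02|t|\;\E\big[C\Theta(M_t)+\V(0,M_t)\big]\,dt\ \ge\ f(x).
\]
Conversely, write $x=(z+\bar z)/2$ with $z\in\T^d$. Splitting $p(x)$ at once into $p(z)$ and $p(\bar z)$, and then waiting until time $0$, shows that the value is at most $f(x)$. An affine change of time completes the proof of Theorem \ref{main}. \QED

\section{Characterizations of the limit values.}

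We first check that some computability assumption is necessary in Theorem \ref{main}.

\begin{Proposition}\label{upper}
The limit value of a rational repeated game can be computed within $2^{-n}$ in time $2^{O(n)}$.
\end{Proposition}

\Proof The functions $v_k$ are uniformly Lipschitz and satisfy the recursive formula (see \cite{msz})
\[
v_k(p,q)=\min_x\max_y\Big[\frac1k\,\gamma(p,q,x,y)+\frac{k-1}k\,\E\,v_{k-1}(p',q')\Big].
\]
Here $x$ and $y$ are type-dependent mixed actions, $\gamma$ is the expected stage payoff, and $(p',q')$ are the posteriors. The bracket is Lipschitz in $(x,y)$, uniformly in $k$. Restrict $p,q,x,y$ to grids of mesh $\ep^3$, and round the posteriors and the results with the same precision. Each iteration takes time $\ep^{-O(1)}$ and adds an error $O(\ep^3)$. After $\lceil\ep^{-2}\rceil$ iterations we have $v$ within $O(\ep)$. \QED

Call a real number a {\em limit value} if it equals $v(p,q)$ for a rational repeated game and rational priors.

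\begin{Corollary}\label{numbers}
There is an integer $\kappa$ such that every real number computable in time $2^{n/\kappa}$ is a limit value. For a sequence $(a_n)$ in $\{0,1\}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\sum_na_nB^{-n}$ is a limit value for some integer $B\ge3$;
\item[(ii)] $a_n$ can be computed in time $2^{O(n)}$.
\end{itemize}
In particular, some limit value cannot be computed in time $2^{o(n)}$.
\end{Corollary}

\Proof The first claim is Theorem \ref{main} for a constant function, with $d=1$ and $z=1$. If $a_n$ is computable in time $O(2^{cn})$, with $c\ge1$ an integer, this claim applies to $\sum a_nB^{-n}$ for $B=4^{c\kappa}$. Conversely, since $B\ge3$, an approximation of the sum within $B^{-n-2}$ determines its first $n$ digits, and we use Proposition \ref{upper}. For the last claim, the time hierarchy theorem provides a sequence computable in time $2^{O(n)}$ but not in time $O(2^n)$. \QED

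Thus no numerical method for (\ref{MZ}) reaches the accuracy $\ep$ at a cost $\ep^{-o(1)}$ for all games.

A set $Z\subset\T^d$ is {\em effectively closed} if its complement is the trace on $\T^d$ of the union of a recursively enumerable family of open balls with rational centers and radii.

\begin{Corollary}\label{zeros}
A set $Z\subset\T^d$ is effectively closed if and only if
\[
Z=\{z\in\T^d:\ v(p(z),\tfrac12)=0\}
\]
for a rational repeated game with two types for Player 2 and a rational affine map $p$. There is one such game for which the set of rational priors $p$ with $v(p,\frac12)=0$ is undecidable, and for which $v$ is not definable in any o-minimal expansion of the real field.
\end{Corollary}

\Proof Such a zero set is effectively closed, because $v$ is Lipschitz and computable. Conversely, let a machine enumerate the balls, which we may take with bounded centers and radii. Since $\T^d$ lies on a sphere, the trace of each ball is a set $\{\phi>0\}$, with $\phi$ rational, affine and of bounded coefficients. Let $\phi_k$ be the function output at the $k$-th step of the machine, or $0$ if there is none. Then
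\[
f=\sum_k2^{-k}(\phi_k)_+^{\kappa+1}
\]
is of class $C^\kappa$, is computable in polynomial time, and has zero set $Z$. We apply Theorem \ref{main} to it.

For the last claim, take $d=1$, and let $Z$ consist of $1$ and of the points $(k+i)/(k-i)$ such that the $k$-th Turing machine does not halt. This set is effectively closed, and membership of a rational point is undecidable. It is countably infinite, so it is not a finite union of points and arcs. \QED

By Theorems \ref{time} and \ref{main}(i), both corollaries also hold for the values $\V(0,\cdot)$ of rational continuous time games with one informed player.

\end{document}
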